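# Rigidity of alcove graphs and symmetries of Borel-stable abelian subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The abelian ideals of a Borel subalgebra correspond to the alcoves in the doubled fundamental alcove. Suter and Cellini–Möseneder Frajria–Papi showed that the symmetries of this poset and of its Hasse graph are geometric, with small exceptions. We prove the same rigidity for every convex set of alcoves containing the doubled alcove (the tripled alcove in types $B_2$ and $G_2$), and for every isomorphism onto another convex set. In types $A_n$ ($n\ne3$) and $E_n$ we treat all convex sets. We also determine the automorphism group of the poset of Borel-stable abelian subalgebras for every irreducible symmetric pair. Here a new infinite family of exceptions appears.

## 1. Introduction

Let $W$ be the affine Weyl group of an irreducible root system of rank $n$, with fundamental alcove $\mathcal A$, Dynkin diagram $\Pi$ and extended diagram $\widehat\Pi$. Let $G=W\rtimes\operatorname{Aut}(\widehat\Pi)$ be the group of isometries preserving the tiling by alcoves.

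A set of alcoves is a graph, two alcoves being adjacent if they share a facet. The edge joining $w\mathcal A$ and $ws_i\mathcal A$ has *label* $i$. A nonempty set of alcoves is *convex* if it contains every geodesic between two of its members. The convex sets are the sets of alcoves of alcoved polyhedra, bounded or not [AB, LP]. Isomorphisms below are isomorphisms of abstract graphs: they need not respect labels.

### Known results

By Peterson's theory [Ko, CP], the poset of abelian ideals of a Borel subalgebra is the weak order on the alcoves in $2\mathcal A$. Suter [Su, §6] found that its Hasse graph has automorphism group $\operatorname{Aut}(\widehat\Pi)$, except in types $C_3$ and $G_2$. The main theorem of Cellini, Möseneder Frajria and Papi [CMP14] states that the poset has automorphism group $\operatorname{Aut}(\Pi)$, except in type $C_3$.

In type $A$, a cyclic symmetry of every dilation $k\mathcal A$ was constructed and studied in [BWZ, TW]. Related rigidity results concern order ideals of Young's lattice [Li, Prop. 9.6], linear extension graphs [Ma], and entire Cayley graphs of Coxeter groups [Wh].

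For symmetric pairs, the Borel-stable abelian subalgebras were enumerated in [CMP04], and the maximal ones were classified in [CMPP]. To my knowledge, the automorphism groups of these posets have not been determined, nor have those of $k\mathcal A$ for $k\ge3$.

### New results

Call $2\mathcal A$ the *core*, except in types $B_2=C_2$ and $G_2$, where the core is $3\mathcal A$.

**Theorem A.** *Let $K$ be a convex set containing a $G$-image of the core, and let $K'$ be any convex set. Then every graph isomorphism $K\to K'$ is the restriction of a unique element of $G$. The only exception occurs in type $C_3$, when $K$ is itself a $G$-image of $2\mathcal A$.*

In types $B_2$ and $G_2$ the theorem fails with $2\mathcal A$ in place of $3\mathcal A$, even for unbounded $K$ (see §4).

**Corollary.** *For every $k\ge2$, the graph of alcoves in $k\mathcal A$ has automorphism group $\operatorname{Aut}(\widehat\Pi)$, and the weak order on them has automorphism group $\operatorname{Aut}(\Pi)$. The only exceptions are the known ones for $k=2$: type $C_3$ for both statements, and type $G_2$ for the graph. For the set of all dominant alcoves, both groups are $\operatorname{Aut}(\Pi)$.*

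The *support* of a convex set is the set of labels of its edges, viewed as a full subdiagram of $\widehat\Pi$.

**Theorem B.** *In types $A_n$ ($n\neq3$), $E_6$, $E_7$ and $E_8$, let $f:K\to K'$ be an isomorphism between arbitrary convex sets. Then there is an isomorphism $\lambda$ between their supports such that $f$ sends every edge labelled $i$ to an edge labelled $\lambda(i)$. In particular, if $K$ has full support, then $f$ is induced by an element of $G$. In every other type there is an $f$ admitting no such $\lambda$.*

Now let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be an irreducible complex symmetric pair. Thus either $\mathfrak g$ is simple, or $\mathfrak g=\mathfrak s\oplus\mathfrak s$ with $\mathfrak s$ simple and $\mathfrak g_0$ the diagonal. Let $\mathcal I$ be the poset of abelian subalgebras contained in $\mathfrak g_1$ that are stable under a fixed Borel subalgebra of $\mathfrak g_0$. Let $\Gamma$ be the automorphism group of the Kac diagram of the pair, which is an affine Dynkin diagram with one or two marked nodes.

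**Theorem C.** *The natural map $\Gamma\to\operatorname{Aut}(\mathcal I)$ is an isomorphism, except in the following cases.*

| $(\mathfrak g,\mathfrak g_0)$ | $\Gamma$ | $\operatorname{Aut}(\mathcal I)$ |
|---|---|---|
| $(\mathfrak{so}_{2n},\ \mathfrak{so}_2\oplus\mathfrak{so}_{2n-2})$, $n\ge3$ | $(\mathbb Z/2)^2$ | dihedral of order $8$ |
| $(\mathfrak{sp}_6\oplus\mathfrak{sp}_6,\ \mathfrak{sp}_6)$ | $1$ | $\mathbb Z/2$ |
| $(\mathfrak{sl}_8,\ \mathfrak{sp}_8)$ | $1$ | $\mathbb Z/2$ |
| $(G_2,\ \mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ | $1$ | $\mathbb Z/2$ |
| $(\mathfrak{so}_{2n+1},\ \mathfrak{so}_{2n})$, $n\ge2$ | $\mathbb Z/2$ | $1$ |

The theorem of [CMP14] is the case $k=2$ of the Corollary, and also the case $\mathfrak g=\mathfrak s\oplus\mathfrak s$ of Theorem C. We do not use it.

The main new idea is that an isomorphism can stop agreeing with an isometry only along a pair of *twin walls*, and a convex set with twin walls is very thin. The recovery of walls from the graph metric goes back to Djoković [Dj]. The reduction to elements with a unique reduced word in §6 extends an idea of [CMP14].

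## 2. Conventions

We use standard facts on Coxeter groups from [AB, BB]. In rank one the alcove graph is a line and Theorems A and B are immediate, so assume $n\ge2$.

Let $S=\{0,\dots,n\}$. We identify $i$ with $s_i$ and $w$ with $w\mathcal A$, and write $021$ for $s_0s_2s_1$. The order of $s_is_j$ is $m(i,j)$. The subgroup generated by $I\subseteq S$ is $W_I$; it is convex. The simple roots $\alpha_i$ are affine functions, with $\alpha_0=1-\theta$, and $H_i$ is the wall $\alpha_i=0$. Thus $i$ is a left descent of $w$ exactly when $\alpha_i<0$ on the interior of $w\mathcal A$.

The diagrams are numbered as follows.

- Type $A_n$ is the cycle $0,1,\dots,n$.
- Types $C_n$, $F_4$ and $G_2$ are paths $0,1,\dots,n$. Their multiple bonds are $\{0,1\}$ and $\{n-1,n\}$ for $C_n$, $\{2,3\}$ for $F_4$, and $\{1,2\}$ for $G_2$.
- In types $B_n$ ($n\ge2$) and $D_n$ ($n\ge3$), we have $\alpha_0=1-x_1-x_2$ and $\alpha_i=x_i-x_{i+1}$ for $0<i<n$. The last root is $\alpha_n=x_n$ or $\alpha_n=x_{n-1}+x_n$, respectively.

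In §§3–4 we regard $C_2$ as $B_2$, and $A_3$ as $D_3$.

**Walls.** A geodesic crosses exactly the walls separating its ends, once each. A wall *cuts* a set $X$ of alcoves if it separates two of them. Let $\partial_HX$ be the set of alcoves in $X$ with a facet in $H$. We need two facts.

**(F1)** If $X$ is convex, $H$ cuts $X$ and $u\in\partial_HX$, then the neighbour of $u$ across $H$ lies in $X$.

Indeed, that neighbour lies on a geodesic from $u$ to any alcove on the other side of $H$.

**(F2)** An alcove $z\in W_{S\setminus\{s\}}$ has a facet in $H_s$ if and only if every letter of a reduced word for $z$ commutes with $s$.

Indeed, $\alpha_s$ has coefficient $1$ in $z^{-1}\alpha_s$. So this root is $\pm$ a simple root only when it equals $\alpha_s$. Since $\alpha_s$ is antidominant for $W_{S\setminus\{s\}}$, its stabilizer there is generated by the simple reflections fixing it.

A convex set containing the identity $e$ is closed under prefixes, so it is a lower ideal in the weak order. Its poset automorphisms are its graph automorphisms fixing $e$.

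**Straight words.** An element is *straight* if it has only one reduced word, and that word is then called straight too. By Tits' word theorem, a word is straight exactly when consecutive letters are neighbours in the diagram and there is no alternating factor $iji\cdots$ of length $m(i,j)$. Straight words label the paths that are the unique geodesics between their ends. Hence an isomorphism of convex sets sends straight paths to straight paths.

**The numbers game** [BB, §4.3]. For $M\subseteq S$, let $\operatorname{ht}_M(\beta)$ be the sum of the coefficients in $\beta$ of the $\alpha_i$ with $i\in M$. The *position* of $w$ is the vector with entries $y_i=\operatorname{ht}_M(w\alpha_i)$. Passing from $w$ to $wi$ is called *firing* $i$. It negates $y_i$ and changes the entry at each neighbour $j$ by
$$y_j\longmapsto y_j+\max\bigl(1,|\alpha_j|^2/|\alpha_i|^2\bigr)\,y_i .$$
The values fired along a reduced word for $w$ are the heights of its inversions, that is, of the positive roots $\beta$ with $w^{-1}\beta<0$. For $M=\{0\}$, the alcove $w$ lies in $k\mathcal A$ exactly when all these values lie in $\{1,\dots,k-1\}$.

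## 3. Twin walls

Distinct walls $H,H'$ are *twin walls* of a convex set $X$ if neither cuts $X$ and
$$\partial_HX=\partial_{H'}X\ne\varnothing .$$
Their *labels* at an alcove $u\in\partial_HX$ are the labels of the two edges from $u$ across them.

**Lemma 1.** *Let $f:K\to K'$ be an isomorphism of convex sets.*

1. *There is a bijection $H\mapsto fH$ from the walls cutting $K$ to the walls cutting $K'$, such that $H$ separates $u,v$ if and only if $fH$ separates $fu,fv$. Moreover $f(\partial_HK)=\partial_{fH}K'$.*
2. *Every connected component $X$ of the set of alcoves fixed by $f$ is convex.*
3. *If an edge of $K$ leaves such a component $X$ across $H$, then $H$ and $fH$ are twin walls of $X$.*

*Proof.* (1) A wall $H$ cutting $K$ is crossed by an edge $uu'$ of $K$. It divides $K$ into the alcoves nearer to $u$ and those nearer to $u'$. This partition determines $H$. By convexity, it can be read from the abstract graph $K$. This gives the bijection. By (F1), $\partial_HK$ is the set of endpoints of the edges of $K$ crossing $H$, which gives the last assertion.

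(2) A wall cutting $X$ is crossed by an edge of $X$, so it is fixed by $f$. Let $z$ lie on a geodesic between $u,v\in X$. All walls separating $u$ from $z$ cut $X$. Hence exactly the same walls separate $u$ from $fz$, so $fz=z$. The whole geodesic is therefore fixed, and lies in $X$.

(3) Let the edge be $uu'$ with $u\in X$. Then $fu'\ne u'$, so $fH\ne H$. Walls cutting $X$ are fixed and $f$ is injective on walls, so neither $H$ nor $fH$ cuts $X$. By (1), $\partial_HX=\partial_{fH}X$. ∎

For distinct $s,s'\in S$, let $J$ be the set of nodes other than $s,s'$ that commute with both. Writing $D_L$ for the left descent set, put
$$Q=Q(s,s')=\{q\in W:\ D_L(sq)=\{s\},\ D_L(s'q)=\{s'\}\}.$$
Equivalently, $Q$ consists of the alcoves on which
$$\alpha_s\ge0,\qquad \alpha_{s'}\ge0,\qquad s\alpha_i\ge0\ \ (i\ne s),\qquad s'\alpha_i\ge0\ \ (i\ne s'). \tag{1}$$
So $Q$ is convex, contains $e$, and is closed under prefixes. Every left descent of an element of $Q$ is a common neighbour of $s$ and $s'$.

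**Lemma 2.** *If a convex set $X$ has twin walls with labels $s,s'$ at $u$, then $X\subseteq uW_JQ$.*

*Proof.* We may take $u=e$, so the walls are $H_s$ and $H_{s'}$. Write an element of $X$ as $vq$, where $v\in W_J$ and $q$ has no left descent in $J$. The prefix $v$ lies in $X$ and preserves both walls. Replacing $X$ by $v^{-1}X$, we may assume $q\in X$. We must show $q\in Q$.

Neither wall cuts $X$, so $s,s'\notin D_L(q)$. Suppose that $sq$ has a left descent $i\ne s$. Then the longest element $y$ of $\langle s,i\rangle$ is a prefix of $sq$. Hence $z=sy$ is a prefix of $q$, and lies in $X$. The reduced word of $z$ begins with $i$, so $i\in X$ and $i\in D_L(q)$. In particular $i\neq s'$.

The alcove $z$ is adjacent to $y$ across $H_s$, so it also has a facet in $H_{s'}$. By (F2), $i$ commutes with $s'$. The alcove $i\in X$ therefore has a facet in $H_{s'}$, and hence one in $H_s$. By (F2) again, $i$ commutes with $s$. Thus $i\in J$, contradicting the choice of $q$.

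So $D_L(sq)=\{s\}$, and symmetrically $D_L(s'q)=\{s'\}$. ∎

Call $\{s,s'\}$ *special* if a diagram automorphism carries it to one of the following pairs:

- **(a)** $\{0,1\}$ in type $B_n$ ($n\ge2$) or $D_n$ ($n\ge3$);
- **(b)** $\{1,3\}$ in type $B_3$;
- **(c)** $\{0,2\}$ in type $G_2$.

**Lemma 3.** *If $\{s,s'\}$ is not special, then every element of $Q$ is straight, and $W_JQ\subseteq W_I$ for some $I\ne S$. One can take $I=S\setminus\{s,s'\}$ in the simply laced types, and $|I|\le n-1$ in type $C_n$, $n\geq 3$.*

*Proof.* If $s,s'$ have no common neighbour, then $Q=\{e\}$ and we are done. Otherwise the affine diagrams show that there is a unique common neighbour $t$. They also show that, after possibly exchanging $s$ and $s'$, one of the following holds.

- (i) $m(s,t)=m(s',t)=3$. The component of $t$ in $S\setminus\{s,s'\}$ is a simply laced path $t=t_1,\dots,t_r$.
- (ii) $m(s,t)=4$ and $m(s',t)=3$. The component of $t$ in $S\setminus\{s'\}$ is a path $t=t_1,\ s=t_2,\dots,t_r$ whose only multiple bond is the first.

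In both cases $t_2,\dots,t_r$ commute with every node outside the path. We claim that every element of $Q$ is a prefix of $t_1\cdots t_r$.

The only possible left descent in $Q$ is $t$. So it suffices to take $q=t_1\cdots t_j\,i\in Q$ of length $j+1$, with $j\ge1$, and show that $i=t_{j+1}$. We exclude the alternatives.

- Suppose $i$ is outside the path. Then $ti$ is a prefix of $q$. Since $i\notin D_L(q)$, the node $i$ is a neighbour of $t$. Thus $i\in\{s,s'\}$ and $m(i,t)=3$. But then $iti$ has two left descents, contradicting $ti\in Q$.
- Suppose $i=t_k$ with $k\ge j+2$. Then $i\in D_L(q)$, which is impossible.
- Suppose $i=t_k$ with $k<j$. Then $t_1\cdots t_kt_{k+1}t_k$ is a prefix of $q$. If $m(t_k,t_{k+1})=3$, a braid move shows that $t_{k+1}\in D_L(q)$. Otherwise we are in case (ii) with $k=1$, and $stst$ has two left descents, contradicting $tst\in Q$.

This proves the claim. So $W_JQ\subseteq W_I$ for $I=J\cup\{t_1,\dots,t_r\}$. In case (i), $I$ omits $s$ and $s'$. In case (ii), it omits $s'$ and every neighbour of $s'$ other than $t$. In type $C_n$ with $n\ge3$ there is such a neighbour. ∎

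**Lemma 4.** *In cases (a), (b), (c), the alcoves of $W_JQ$ lie in the respective polyhedra*
$$Z_a=\{0\le x_1\le1,\ \ |x_i|\le\min(x_1,1-x_1)\text{ for }i\ge3\},$$
$$Z_b=\{0\le x_1-x_3\le1,\ \ 0\le x_2+x_3\le1\},\qquad Z_c=\{0\le\alpha_1+3\alpha_2\le1\}.$$

*Proof.* We use the inequalities (1).

(a) For $B_n$ ($n\ge3$) and $D_n$ ($n\ge4$), we have $J=\{3,\dots,n\}$. The inequalities $\alpha_j\ge0$ for $j\in J$ give $x_3\ge|x_i|$ for $i\ge3$. Also $s_1\alpha_2=x_1-x_3$ and $s_0\alpha_2=1-x_1-x_3$ are nonnegative. So $Q$ lies in $Z_a$, which is $W_J$-stable.

For $D_3$, $J$ is empty and we use in addition $s_1\alpha_3=x_1+x_3$ and $s_0\alpha_3=1-x_1+x_3$. For $B_2$, $J$ is empty, $s_1\alpha_2=x_1$ and $s_0\alpha_2=1-x_1$.

(b) The functions $\alpha_0$, $s_1\alpha_2=x_1-x_3$ and $s_3\alpha_2=x_2+x_3$ are nonnegative on $Q$ and sum to $1$. Here $J=\{0\}$, and $s_0$ preserves $Z_b$.

(c) The functions $s_0\alpha_1=\alpha_0+\alpha_1$ and $s_2\alpha_1=\alpha_1+3\alpha_2$ are nonnegative on $Q$ and sum to $1$. Here $J$ is empty. ∎

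## 4. Proof of Theorem A

Composing $f:K\to K'$ with elements of $G$, we may assume that $K$ contains the core and that $f(e)=e$. Then $f$ maps straight words injectively to straight words, preserving lengths and prefixes. We may still compose $f$ with a diagram automorphism; we call this normalizing.

### Step 1: fixing a small tree

Every word named below as a source lies in the core, by the numbers game.

**$A_n$, including $A_3=D_3$.** Straight words run around the cycle in one direction. Normalize so that $01\cdots(n-1)$ is fixed. Then $0n$ is fixed too. In the numbering of $D_3$, these words are $021$ and $03$.

**$D_n$ ($n\ge4$) and $E_n$.** For each node $i$, take the word along the path from $0$ to $i$, and let $\lambda(i)$ be the last letter of its image. The map $\lambda$ preserves adjacency. It is injective on the neighbours of each node, because $f$ is injective and no word $iji$ is straight. A locally injective homomorphism of a finite tree into itself is an automorphism. After normalizing, all these words are fixed.

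**$B_n$ ($n\ge3$).** The straight word $n(n-1)n$ cannot be extended on either side. Any other straight word can turn back only at $n$. So the straight words of length $2n-1$ are the words $a2\cdots n\cdots2b$ with $a,b\in\{0,1\}$.

Normalize so that $02\cdots n\cdots20$ maps to $02\cdots n\cdots2b$. Then $02$ and $023$ are fixed, and hence so is $021$. We determine $b$ in Step 2.

**$C_n$ ($n\ge3$).** The words $010$ and $01\cdots(n-1)$ have images $abc$ and $abd\cdots$ with $c\ne d$. The neighbours of $b$ are $c$ and $d$, so $a\in\{c,d\}$ and $aba$ is straight. Thus $m(a,b)=4$, and we normalize to $ab=01$.

If $n\ge4$, then $d=2$, because $010$ has no straight extension. Both words are then fixed. If $n=3$, the words $010$ and $012$ are fixed or exchanged. We postpone the exchange to Step 3.

**$F_4$.** The words $01234$ and $012321$ have images $abcdi$ and $abcdjk$ with $i\ne j$. As before $c\in\{i,j\}$, so $\{c,d\}=\{2,3\}$. Since $dcdc$ is not straight, $b\ne d$. Then $m(b,c)=3$, so $a\ne c$. This forces $abcd=0123$. The word $01234$ has no straight extension, so both words are fixed.

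**$B_2$.** The words $020$ and $0212$ have images $abc$ and $abdi$ with $c\ne d$. Thus $b=2$, and we normalize to $a=0$. Since $020$ has no straight extension, both words are fixed.

**$G_2$.** The words $012121$ and $01210$ have images $abcdik$ and $abcdj$ with $i\ne j$. Thus $d=1$, and hence $b=k=1$. Since $101$ is not straight, $c=i=2$ and $j=0$. Since $212121$ is not straight, $a=0$. Both words are fixed.

### Step 2: the fixed component is all of $K$

Let $X$ be the component of the fixed set containing $e$. By Step 1 it has full support, except possibly in type $C_n$, where its support has at least $n$ nodes.

Suppose $X\ne K$. By Lemma 1, $X$ has twin walls. By Lemmas 2 and 3, their labels form a special pair. This finishes the types without special pairs. In the remaining types, Lemmas 2 and 4 put $X$ inside a $G$-image of $Z_a$, $Z_b$ or $Z_c$.

**$B_2$.** Here $X$ would lie between two consecutive walls parallel to a coordinate axis. But $0212$ crosses both $x_1=1$ and $x_2=1$.

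**$G_2$.** Here $X$ would lie between two consecutive walls belonging to a long root. But $012121$ crosses $\theta=1$, $\alpha_1+3\alpha_2=1$ and $\alpha_1=1$.

For $B_n$ and $D_n$ with $n\ge3$, we first show:

$(*)$ *The labels of twin walls of $X$ cannot be $\{0,1\}$.*

The alcoves $e$, $0$ and $021$ of $X$ have among their vertices the four affinely independent integer points
$$0,\qquad \varepsilon_1,\qquad \varepsilon_1+\varepsilon_2,\qquad \varepsilon_1+\varepsilon_2+\varepsilon_3 .$$
The integer points of $Z_a$ lie in a two-dimensional plane, and $W$ preserves $\mathbb Z^n$. So $X$ lies in no $W$-image of $Z_a$. This proves $(*)$.

**$B_n$ ($n\ge3$).** If $b=1$ in Step 1, Lemma 1(3) gives twin walls with labels $\{0,1\}$. Hence $b=0$.

By $(*)$, only case (b) remains. A $G$-image of $Z_b$ is not cut by any wall in two of the six long-root directions. But the fixed words $02320$ and $021$ cross walls in five of them:
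$$x_1\pm x_2=1,\qquad x_1\pm x_3=1,\qquad x_2+x_3=1 .$$

**$D_n$ ($n\ge3$).** First take $K=2\mathcal A$. By $(*)$, we may assume that the labels are $\{n-1,n\}$. For $n=4$ this uses triality, which preserves both $2\mathcal A$ and the tree of Step 1. Thus an edge of $2\mathcal A$ labelled $n-1$ or $n$ crosses a wall that does not cut $X$.

For such an edge, the two vertices opposite the common facet are mirror images in the wall, and they lie in $(\frac12+\mathbb Z)^n$. There are only four such points in $2\mathcal A$:
$$\bigl(1\pm\tfrac12,\ \tfrac12,\dots,\tfrac12,\ \pm\tfrac12\bigr).$$
The difference of the two vertices is parallel to a root. So the wall is $x_1+x_n=1$ or $x_1-x_n=1$. But the tree of Step 1 has edges labelled $n-1$ and $n$ at a common alcove, so it crosses both of these walls. This is a contradiction.

For general $K$, apply this to $f|_{2\mathcal A}$ to get $X\supseteq2\mathcal A$. Then $Z_a$ contains a $G$-image of $2\mathcal A$. Since $\operatorname{Aut}(\Pi)$ preserves $2\mathcal A$, that image is a translate of $w(2\mathcal A)$ for some $w$ in the finite Weyl group. As $2\mathcal A$ contains $0$ and $(1,\dots,1)$, the image contains two points differing by $(\pm1,\dots,\pm1)$. But two points of $Z_a$ whose first coordinates differ by $1$ both have $x_3=0$. This is again a contradiction.

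So $X=K$ in all cases. The element of $G$ is unique, because a diagram automorphism fixing $n$ labels is trivial.

### Step 3: the exchange in type $C_3$

Here $2\mathcal A$ is the poset
$$e<0<01<\{010,\,012\}<0120<01201<012010. \tag{2}$$
Let $\varphi$ be its automorphism exchanging $010$ and $012$. It is not induced by $G$.

Suppose $f$ exchanges these two words. Step 2, applied to $f\varphi$ on $2\mathcal A$, gives $f|_{2\mathcal A}=\varphi$. If $K\ne2\mathcal A$, some bounding wall $H$ of $2\mathcal A$ cuts $K$. By Lemma 1(1), $fH$ is also a bounding wall, and $\varphi(\partial_H2\mathcal A)=\partial_{fH}2\mathcal A$. Computing $w\alpha_i$ for the eight elements gives the following sets.

| $H$ | $\partial_H2\mathcal A$ |
|---|---|
| $\alpha_1=0$ | $e,\ 010,\ 01201,\ 012010$ |
| $\alpha_2=0$ | $e,\ 0,\ 012,\ 012010$ |
| $\alpha_3=0$ | $e,\ 0,\ 01,\ 010$ |
| $\theta=2$ | $012,\ 0120,\ 01201,\ 012010$ |

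The map $\varphi$ sends none of these sets to a set in the list. Hence $K=2\mathcal A$. This proves Theorem A. ∎

**Proof of the Corollary.** The isometries of $\mathcal A$ form the subgroup $\operatorname{Aut}(\widehat\Pi)$ of $G$. Conjugating by the dilation multiplies their translation parts, which are coweights, by $k$. So the stabilizer of $k\mathcal A$ in $G$ is isomorphic to $\operatorname{Aut}(\widehat\Pi)$.

An element of $G$ fixing $e$ and the unique atom $0$ lies in $\operatorname{Aut}(\Pi)$. So does one preserving the dominant chamber. Conversely, $\operatorname{Aut}(\Pi)$ preserves all these posets.

Theorem A now applies, except for $k=2$ in types $B_2$, $G_2$ and $C_3$. The first two of these posets are four-element chains, and the third is (2). ∎

**Sharpness in rank two.** In type $B_2$, the strip $0\le x_2\le1$ contains $2\mathcal A$. Within it, the alcoves $020$ and $021$ have the same neighbours. Exchanging just these two alcoves is a non-geometric automorphism. In type $G_2$, the same holds for the alcoves $01210$ and $01212$ in the strip $0\le\alpha_1\le1$.

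## 5. Proof of Theorem B

These types have no special pairs. By Lemmas 2 and 3, the labels of twin walls of a convex set lie outside its support.

By Zorn's lemma, choose a maximal convex $X\subseteq K$ such that the assertion holds for $f|_X$. Let $\lambda:I\to I'$ be the corresponding isomorphism of supports. Suppose $X\ne K$, and take an edge of $K$ leaving $X$. After translations by $W$, this edge joins $e\in X$ to some $s\in S$, with $f(e)=e$ and $f(s)=s'\in S$.

Then $X\subseteq W_I$, and $f|_X$ is the restriction of the group isomorphism $\lambda:W_I\to W_{I'}$. By (F1) and Lemma 1, $H_s$ does not cut $X$, $H_{s'}$ does not cut $\lambda X$, and
$$\lambda(\partial_{H_s}X)=\partial_{H_{s'}}\lambda X. \tag{3}$$

Suppose $s'=\lambda(r)$ with $r\in I$. Transporting by $\lambda^{-1}$ shows that $H_r$ does not cut $X$ and that $\partial_{H_r}X=\partial_{H_s}X$. If $r\ne s$, these are twin walls with a label in the support, which is impossible. So $r=s$. Applying the same argument to $f^{-1}$, we conclude that either $s\in I$ and $s'=\lambda(s)$, or $s\notin I$ and $s'\notin I'$.

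In the second case, set $\lambda(s)=s'$. We check that $\lambda$ is still a diagram isomorphism. If $I\cup\{s\}$ is the whole cycle of type $A$, then $I$ and $I'$ are paths, and $s$ and $s'$ are joined to their ends. So the claim holds.

Otherwise both enlarged diagrams are forests. Let $t\in I$ be a neighbour of $s$, and let $L$ be its component in $I$. Then $t$ is the only neighbour of $s$ in $L$. Some element of $X$ involves $t$, and its $W_L$-factor is a prefix of it. So there is $z\in W_{L\setminus\{t\}}$ with $z,zt\in X$. By (F2), $z\in\partial_{H_s}X$ and $zt\notin\partial_{H_s}X$. By (3) and (F2), $\lambda(t)$ is a neighbour of $s'$. The converse follows by symmetry.

In either case, let $Y\subseteq K\cap W_{I\cup\{s\}}$ be the convex hull of $X\cup\{s\}$. Its image under $f$ is the convex hull of $\lambda X\cup\{s'\}$, so it lies in $W_{I'\cup\{s'\}}$. Thus $\lambda^{-1}f$ is an isomorphism of $Y$ onto a convex set. It fixes the connected set $X\cup\{s\}$, so by Lemma 1(2) it fixes $Y$. This contradicts the maximality of $X$.

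It remains to give counterexamples in the other types. If there is a multiple bond, there are straight words $iji$ and $ijk$ with $i\ne k$, and they label isomorphic convex paths. In type $D_n$, put $v=02\cdots(n-2)(n-1)n(n-2)\cdots2$, read as $023$ for $n=3$. Each of the convex intervals $[e,v0]$ and $[e,v1]$ is $[e,v]$ with one pendant vertex attached at $v$. The isomorphism between them that fixes $[e,v]$ admits no $\lambda$. ∎

## 6. Proof of Theorem C

By Kac's classification [Kac, Ch. 8], the pair is described by an affine Dynkin diagram, with null root $\delta=\sum a_i\alpha_i$, and a set $M$ of marked nodes. The possibilities are:

- an untwisted diagram with $M=\{0\}$, for $\mathfrak g=\mathfrak s\oplus\mathfrak s$;
- an untwisted diagram with $M=\{p\}$ and $a_p=2$;
- an untwisted diagram with $M=\{0,p\}$, $p\neq0$ and $a_p=1$;
- a diagram $X^{(2)}$ with $M=\{p\}$ and $a_p=1$.

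We use the following result ([CMP04, Theorem 3.2]; see also [CMPP, §3]). *The poset $\mathcal I$ is isomorphic to the weak order on*
$$K=\{w\in W:\ \operatorname{ht}_M(\beta)=1\text{ for every inversion }\beta\text{ of }w\},$$
*where $W$ is the Weyl group of the diagram.* The group $\Gamma$ acts on $K$ by permuting letters.

In the position of $w\in K$, the entries equal to $1$ give the upper covers of $w$. The negative entries all equal $-1$, and they give the lower covers. We always have
$$\sum_ia_iy_i=\operatorname{ht}_M(\delta)>0. \tag{4}$$

For the two-node diagrams, either $K$ is a chain and $\Gamma=1$, or $K=\{e,0,1\}$ and $\Gamma=\mathbb Z/2$. So assume $n\ge2$. We number the twisted diagrams by their Coxeter types, as in §2.

| Diagram | Coxeter type | Root lengths |
|---|---|---|
| $A_{2n-1}^{(2)}$, $n\ge3$ | $B_n$ | $\alpha_n$ long |
| $A_{2n}^{(2)}$ | $C_n$ | $\alpha_0$ longest, $\alpha_n$ shortest |
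| $D_{n+1}^{(2)}$ | $C_n$ | $\alpha_0,\alpha_n$ short |
| $E_6^{(2)}$ | $F_4$ | $\alpha_3,\alpha_4$ long |

Let $T\subseteq K$ be the rooted tree of straight elements. These are the $w$ for which $[e,w]$ is a chain, so $\operatorname{Aut}(K)$ preserves $T$.

**Lemma 5.** *The group $\operatorname{Aut}(K)$ acts faithfully on $T$.*

*Proof.* Suppose $f\ne1$ fixes $T$ pointwise, and let $w$ be a shortest element it moves. Two distinct elements have at most one common upper cover, so $w$ has only one lower cover $v$. Thus $w=vs$ and $f(w)=vs'$ with $s\ne s'$, and each has a unique right descent. This means $v^{-1}\in Q(s,s')$.

It suffices to show that $v$ is straight, since then $w\in T$. Lemma 3 gives this unless $\{s,s'\}$ is special.

Assume the pair is special and $v\ne e$. In the position of $v$ we have $y_s=y_{s'}=1$, and negative entries occur only at common neighbours of $s$ and $s'$. We descend to $e$ by firing negative entries. We show that there is never a choice, which means that $v$ is straight.

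*Case (a), Coxeter type $B_n$ ($n\ge3$) or $D_n$ ($n\ge4$).* Here $(y_0,y_1,y_2)=(1,1,-1)$ and $a_2=a_0+a_1$. By (4), the nonnegative entries $y_3,\dots,y_n$ are not all zero. Firing $2$ makes $y_0=y_1=0$. The entry $-1$ moves along the diagram through zeros, leaving nonnegative entries behind. It disappears on meeting a positive entry across a simple bond.

In type $D$, it could split at the far fork only if all of $y_3,\dots,y_n$ were zero. In type $B$, if it reaches $n-1$, then $y_n\ge1$. Firing $n-1$ can make $y_n$ negative only if $\alpha_n$ is long, and then firing $n$ ends the descent.

*Case (a), type $D_3$.* By (4), exactly one of $y_2,y_3$ equals $-1$. Firing it ends the descent.

*Rank two.* Along the path, the position is $(1,-1,1)$. Firing the middle node makes an end negative only if that end has a longer root. Both ends are longer only in $C_2^{(1)}$, where this position violates (4). If one end becomes negative, firing it ends the descent.

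*Case (b).* The position is $(y_0,1,-1,1)$ with $y_0\ge0$. In $B_3^{(1)}$, firing $2$ gives $(y_0-1,0,1,0)$. In $A_5^{(2)}$ it gives $(y_0-1,0,1,-1)$, and there (4) says $y_0>0$. In both cases at most one entry is negative, and firing it ends the descent. ∎

### One marked node

Let $M=\{p\}$. The firing rule shows that $T$ consists of the prefixes of the words below. We list $p$ up to diagram automorphisms, and dots denote a walk along the diagram without turning back.

| Diagram | $p$ | Words |
|---|---|---|
| $A_n^{(1)}$ | $0$ | $01\cdots(n-1)$, $\ 0n\cdots2$ |
| $D_n^{(1)}$ ($n\ge4$), $E_n^{(1)}$ | any | all simple paths starting at $p$ |
| $B_n^{(1)}$, $n\ge3$ | $0$ | $021$, $\ 02\cdots n\cdots20$ |
| | $2\le p<n$ | $p\cdots20$, $\ p\cdots21$, $\ p\cdots n\cdots p$ |
| | $n$ | $n$ |
| $C_n^{(1)}$, $n\ge2$ | $0$ | $010$, $\ 01\cdots(n-1)$ |
| | $0<p<n$ | $p\cdots1$, $\ p\cdots(n-1)$ |
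| $F_4^{(1)}$ | $0$ | $01234$, $\ 0123210$ |
| | $1$ | $10$, $\ 1234$, $\ 12321$ |
| | $4$ | $43$ |
| $G_2^{(1)}$ | $0$ | $012$ |
| | $1$ | $10$, $\ 12$ |
| $A_{2n}^{(2)}$ | $0$ | $010$, $\ 01\cdots n\cdots1$ |
| $A_{2n-1}^{(2)}$ | $0$ | $021$, $\ 02\cdots(n-1)$ |
| | $n$ | $n(n-1)n$, $\ n\cdots20$, $\ n\cdots21$ |
| $D_{n+1}^{(2)}$ | $0$ | $0$ |
| | $0<p<n$ | $p\cdots0\cdots p$, $\ p\cdots n\cdots p$ |
| $E_6^{(2)}$ | $0$ | $012$ |
| | $4$ | $43210$, $\ 43234$ |

An element of $\Gamma$ acting trivially on $T$ fixes every letter that occurs in it. So $\Gamma$ acts faithfully, except for $(B_n^{(1)},n)$ and $(C_2^{(1)},1)$. These are the pairs $(\mathfrak{so}_{2n+1},\mathfrak{so}_{2n})$, where $K$ has two elements and $\Gamma=\mathbb Z/2$.

Comparing branches shows that every automorphism of $T$ comes from $\Gamma$, apart from the following five cases. By Lemma 5, only these need further attention.

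**$(C_3^{(1)},0)$, $(A_7^{(2)},0)$ and $(G_2^{(1)},1)$.** Here $\Gamma=1$ and $\operatorname{Aut}(T)=\mathbb Z/2$. The first poset is (2). The other two are
$$e<0<02<\{021,023\}<0213<02132<021320$$
and
$$e<1<\{10,12\}<102 .$$
Each has an involution. These are the three sporadic rows of the theorem.

**$(A_5^{(2)},3)$.** An automorphism permutes $320,321,323$, and hence their pairwise joins $3201,3203,3213$. The two upper covers of $3201$ have positions $(0,0,-1,3)$ and $(-1,-1,2,-1)$, so both are maximal. The cover $32032$ of $3203$ has position $(0,2,-1,1)$, so it is not maximal. By symmetry, $3213$ also has a non-maximal cover. Thus $3201$ is fixed, and so is $323$. The automorphism therefore comes from $\Gamma$.

**$(E_6^{(2)},4)$.** Suppose $f$ exchanges the two branches. It fixes the join $u=43213$ of $4321$ and $4323$, whose position is $(1,-1,1,-1,1)$. The covers $u0$ and $u4$ are the joins of $u$ with $43210$ and $43234$, so they are exchanged. The third cover $u2$ is then fixed, so $u20$ and $u24$ are exchanged. Their positions are $(-1,1,-1,1,1)$ and $(1,0,-1,2,-1)$. The first has three upper covers and the second has one, a contradiction.

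### Two marked nodes

Let $M=\{0,p\}$. The atoms of $K$ are $0$ and $p$, and some element of $\Gamma$ exchanges them. So it suffices to consider an automorphism $f$ fixing both. The part of $T$ above $0$ consists of the prefixes of the words below, and the part above $p$ is its mirror image.

| Diagram | $p$ | Words |
|---|---|---|
| $A_n^{(1)}$ | any | $0\,1\cdots(p-1)$ of length $p$; $\ 0\,n\cdots(p+1)$ of length $n+1-p$ |
| $B_n^{(1)}$, $n\ge3$ | $1$ | $02\cdots n\cdots20$ |
| $C_n^{(1)}$, $n\ge2$ | $n$ | $010$, $\ 01\cdots(n-1)$ |
| $D_n^{(1)}$ ($n\ge4$), $E_6^{(1)}$, $E_7^{(1)}$ | $a_p=1$ | all simple paths from $0$ avoiding $p$ |

Every letter occurs in $T$, so $\Gamma$ acts faithfully. Up to diagram automorphisms, the displayed tree has a nontrivial symmetry only in the three cases below. We use the fact that an inversion set contains every root that is a sum of two of its members.

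**$C_3^{(1)}$.** The elements $010$ and $3$ have the common upper bound $0103$. The elements $012$ and $3$ have none in $K$: their inversions $\alpha_0+\alpha_1+\alpha_2$ and $\alpha_3$ sum to a root of height $2$. So $f$ fixes the part of $T$ above $0$. By symmetry it fixes all of $T$.

**$A_{2p-1}^{(1)}$ with $p\ge3$.** Composing if necessary with the reflection of the diagram that fixes $0$ and $p$, we may assume that $f$ fixes the part of $T$ above $0$. Put $u=01\cdots(p-2)$.

The letters of $u$ commute with $p$ and $p+1$. So $u$ and the two-letter word $p(p+1)$ have a common upper bound in $K$. On the other hand, $u$ and $p(p-1)$ have inversions $\alpha_0+\dots+\alpha_{p-2}$ and $\alpha_{p-1}+\alpha_p$, whose sum is a root of height $2$. They therefore have no common upper bound in $K$. Hence $f$ cannot exchange the two branches above $p$, and it fixes $T$.

**$D_n^{(1)}$ with $M=\{0,1\}$, $n\ge3$.** For $n=3$ this is $A_3^{(1)}$ with two opposite nodes marked. The pair is $(\mathfrak{so}_{2n},\mathfrak{so}_2\oplus\mathfrak{so}_{2n-2})$. Here $\Gamma=(\mathbb Z/2)^2$, while $\operatorname{Aut}(T)=\mathbb Z/2\wr\mathbb Z/2$ is dihedral of order $8$.

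The element $01$ is maximal in $K$. Once a neighbour of $0$ and $1$ has been fired, an unfired marked node has entry at least $2$ and can never be fired. Hence
$$K=\{e,01\}\sqcup K_0\sqcup K_1,$$
where the elements of $K_0$ involve $0$ but not $1$, and those of $K_1$ involve $1$ but not $0$. No element of $K_0$ is comparable with one of $K_1$.

Exchange the letters $n-1$ and $n$ in $K_0$, and fix everything else. This is a poset automorphism that does not come from $\Gamma$. By Lemma 5, $\operatorname{Aut}(K)=\operatorname{Aut}(T)$. This completes the proof of Theorem C. ∎
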